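\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\solm}{\Delta_\odot}
\newcommand{\sola}{\theta_\odot}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}

\title{Radiatively Generated Solar Scale:\\ Exact Conditions, Mass Bounds and Textures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the observed neutrino spectrum can arise from a degenerate pair at a high scale through the running induced by the $\tau$ Yukawa coupling. The answer is a pair of sum rules for the low energy masses and the $\tau$ row of the mixing matrix. They are necessary and sufficient, hold to all orders in the radiative parameter $\delta_\tau$, and assume nothing about $U_{e3}$, CP violation or the mass ordering. With present data they have three consequences for the MSSM. ($i$) A degenerate pair with vanishing $U_{e3}$ at the high scale is excluded for every $\tan\beta$, mass scale and choice of phases. ($ii$) For arbitrary $U_{e3}$, the solar scale can be generated only above a threshold in $|\delta_\tau|$, which we find exactly. ($iii$) For $|\delta_\tau|\leq0.1$, the sum of the neutrino masses must exceed $0.157\eV$ for normal and $0.135\eV$ for inverted ordering. This bound includes the electron and muon Yukawa couplings. We give a texture which lies at the threshold and fits the oscillation data.
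\end{abstract}

\section{Introduction}

Oscillation experiments now fix the solar scale $\solm$ and the solar angle $\sola$ at the percent level \cite{nufit}. They do not explain why $\solm$ is thirty times smaller than the atmospheric scale $\Delta_A$. One economical explanation is that two neutrinos are exactly degenerate at a high scale $M_X$, as flavour symmetries can arrange \cite{jp}, and are split by the running to low energy.

Joshipura \cite{j} showed that such a pair, together with $U_{e3}=0$ at $M_X$, implies
\be\label{old}
\solm\cos2\sola=4\delta_\tau\sin^2\theta_A\,|m_{ee}|^2+{\cal O}(\delta_\tau^2).
\ee
Here $\theta_A$ is the atmospheric angle and $m_{ee}$ is the mass probed in neutrinoless double beta decay. The parameter $\delta_\tau$ measures the effect of the $\tau$ Yukawa coupling. It is about $3\times10^{-5}$ in the standard model (SM), and is negative and enhanced by $\tan^2\beta$ in the minimal supersymmetric standard model (MSSM). Joshipura and Rindani \cite{jr} deduced from eq.~(\ref{old}) that the MSSM gives only the dark side $\sola>\pi/4$ unless $m_{ee}$ is very small. They also found that neither an inverted hierarchy nor maximal solar mixing at $M_X$ leads to the large mixing angle solution. Eq.~(\ref{old}) was extended to CP violating theories in \cite{jrs}.

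Later work showed that the matter does not end there. Joshipura and Mohanty \cite{jm} allowed a non-zero $U_{e3}$ at $M_X$ in a CP conserving theory. They derived the lowest order splitting and found viable MSSM points in a random scan. Singh and Das \cite{sd} integrated the evolution equations numerically for $\tan\beta=55$--$60$ and reached $\sola<\pi/4$ even from $U_{e3}=0$. Higher orders can therefore reverse the sign in eq.~(\ref{old}). They are important because they are enhanced by $m^2/\Delta_A$, where $m$ is the mass of the pair \cite{brs}. Approximate conditions on the $\tau$ row for nearly degenerate neutrinos were obtained in \cite{fp}. Invariants and approximate integrals of the evolution are also known \cite{inv}. To our knowledge, no exact condition for a degenerate pair in terms of the low energy masses and mixings has been given. Expansions and sample points cannot show that a region is excluded to all orders.

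In this paper we derive that condition. We assume (a) three Majorana neutrinos, (b) SM or MSSM running without threshold corrections, and (c) two equal masses at $M_X$. As in eq.~(\ref{old}), the electron and muon Yukawa couplings are neglected, except in Section~\ref{bound} where they are kept. The main result is eq.~(\ref{main}), which contains eq.~(\ref{old}) as a limit. Three consequences follow for the MSSM. ($i$) The dark side result has an exact form, which excludes $U_{e3}=0$ at $M_X$ and closes the higher order possibility found in \cite{jr,sd}. ($ii$) For general $U_{e3}$, the values of $\delta_\tau$ which generate the solar scale form an explicit interval. ($iii$) The neutrino masses are bounded from below, and the bound conflicts with the stronger cosmological limits.

The next section contains the derivation and these consequences. Section~\ref{tex} gives a viable texture.

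\section{Exact consequences of a degenerate pair}

In the flavour basis, the one-loop evolution relates the mass matrix $M_0$ at $M_X$ to the low energy matrix $M$ by \cite{rg}
\be\label{run}
M=I M_0 I,\qquad I={\rm diag}(1,1,1+\delta_\tau).
\ee
A flavour independent factor has been absorbed in $M_0$. We make no expansion in $\delta_\tau$. It is convenient to use
\be
\e\equiv(1+\delta_\tau)^{-2}-1>-1 .
\ee
This is negative in the SM. In the MSSM it is positive, with
\be\label{eps}
\ln(1+\e)=\frac{1}{8\pi^2}\int y_\tau^2\,d\ln\mu .
\ee

We write $U^TMU={\rm diag}(m_1,m_2,m_3)$ with $m_k\geq0$, so that $U$ includes the Majorana phases. As usual $\solm=m_2^2-m_1^2>0$, and $m_3$ is the largest mass for normal ordering (NO) and the smallest for inverted ordering (IO). The masses $m_k^0$ of $M_0$ are labelled in the same order of size. Let $w_k=|U_{\tau k}|^2$. The $m_k$ are known to be distinct and the $w_k$ non-zero. For $m>0$, $m\neq m_k$, define
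\be\label{defs}
\al_k=\frac{m_kw_k}{m^2-m_k^2},\qquad a_k=|\al_k|,\qquad
G(m)=\sum_k m_k\al_k,\qquad S(m)=\sum_k\frac{m_kU_{\tau k}^2}{m^2-m_k^2}.
\ee

{\it The matrix $M_0$ has two masses equal to $m$ if and only if $m$ differs from all the $m_k$ and}
\be\label{main}
\boxed{\;\sum_k\frac{m_kU_{\tau k}^2}{m^2-m_k^2}=0,\qquad
\sum_k\frac{m_k^2|U_{\tau k}|^2}{m^2-m_k^2}=\frac1\e\;.}
\ee

We prove this by adapting the secular equation for a low rank perturbation \cite{math}. Since $M$ has rank at least two, we may take $m>0$. Consider the real quadratic form on $\mathbb{C}^3=\mathbb{R}^6$,
\be\label{Q}
Q(z)=m\,z^\dagger I^2z-{\rm Re}\,(z^TMz).
\ee
In terms of $y=Iz$ it equals $m\,y^\dagger y-{\rm Re}\,(y^TM_0y)$. In the mass basis of $M_0$ this is diagonal, with coefficients $m\mp m_k^0$. Hence the nullity of $Q$ is the number of high scale masses equal to $m$. The number of its negative directions is the number $N_0(m)$ of high scale masses above $m$.

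Now put $z=U(p+iq)$ with $p,q$ real. Then
\be
Q=\sum_k\left[(m-m_k)p_k^2+(m+m_k)q_k^2\right]-\gamma|z_\tau|^2,\qquad
\gamma=\frac{m\e}{1+\e}.
\ee
The matrix of $Q$ is thus $D-\gamma B^TB$. Here $D={\rm diag}(m\mp m_k)$, and $B$ is the real $2\times6$ matrix which sends $(p,q)$ to $z_\tau=\sum_kU_{\tau k}(p_k+iq_k)$.

Suppose first that $m=m_k$. The $p_k$ component of the equation for a null vector gives ${\rm Re}\,(U_{\tau k}^*z_\tau)=0$, so $z_\tau$ lies on a real line. A two-dimensional null space would then contain a non-zero vector with $z_\tau=0$. This vector is annihilated by $D$, so only its $p_k$ component is non-zero. But then $z_\tau=U_{\tau k}p_k\neq0$. Therefore $m_k$ cannot be the mass of a pair.

For all other $m$, $D$ is invertible. Eliminating either diagonal block of
$\left(\begin{smallmatrix}D&B^T\\B&\gamma^{-1}\end{smallmatrix}\right)$
gives the congruence
\be\label{cong}
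{\rm diag}\left(D-\gamma B^TB,\;\gamma^{-1}{\bf 1}_2\right)\;\sim\;
{\rm diag}\left(D,\;\gamma^{-1}{\bf 1}_2-BD^{-1}B^T\right).
\ee
On the unit vector $e^{i\psi}\in\mathbb{R}^2$, the form $mBD^{-1}B^T$ has the value
\be
m\sum_k\left[\frac{({\rm Re}\,U_{\tau k}e^{-i\psi})^2}{m-m_k}
+\frac{({\rm Im}\,U_{\tau k}e^{-i\psi})^2}{m+m_k}\right]
=1+G+m\,{\rm Re}\,(Se^{-2i\psi}).
\ee
Since $m/\gamma=1+1/\e$, the last block in eq.~(\ref{cong}) has eigenvalues $(1/\e-G\mp m|S|)/m$. The nullity of $Q$ is two exactly when both vanish. This proves eq.~(\ref{main}).

The same argument gives two facts needed later. Let $N(m)$ be the number of low energy masses above $m$. For $\e>0$, counting negative directions in eq.~(\ref{cong}) gives
\be\label{count}
N_0(m)=N(m)+\Theta(G+m|S|-1/\e)+\Theta(G-m|S|-1/\e),
\ee
where $\Theta$ is one for positive argument and zero otherwise. Next, $Q$ increases with $I^2$. Each ratio $m_k/m_k^0$ therefore lies between the smallest and the largest entry of $I^2$, and this holds for any positive diagonal $I$. In the MSSM,
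\be\label{order}
m_k\leq m_k^0\leq(1+\e)m_k .
\ee

The first relation in eq.~(\ref{main}) does not involve $\delta_\tau$. It says that three complex numbers of lengths $a_k$ form a triangle. Their relative phases are set by the Majorana phases. {\it For given masses and $w_k$, some choice of these phases gives a degenerate pair if and only if there is an $m$ with}
\be\label{tri}
G(m)=1/\e,\qquad |a_1-a_2|\leq a_3\leq a_1+a_2 .
\ee
For a non-zero lightest mass, both phases are then predicted up to a reflection of the triangle:
\be\label{phase}
\cos\arg\frac{U_{\tau i}^2}{U_{\tau j}^2}=\frac{\al_k^2-\al_i^2-\al_j^2}{2\al_i\al_j}\qquad(i,j,k\ \mbox{distinct}).
\ee

For applications we use the following ranges. They contain the $3\sigma$ ranges of \cite{nufit} (Table 2, ATM-IC23 analysis) for both orderings:
\be\label{box}
\begin{gathered}
0.28\leq s_{12}^2\leq0.322,\qquad 0.44\leq s_{23}^2\leq0.59,\qquad 0.020\leq s_{13}^2\leq0.025,\\
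7.2\leq\frac{\solm}{10^{-5}\eV^2}\leq7.7,\qquad 2.46\leq\frac{\Delta_A}{10^{-3}\eV^2}\leq2.58 .
\end{gathered}
\ee
Here $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, $\theta_{12}=\sola$ and $\theta_{23}=\theta_A$. The scale $\Delta_A$ is the largest mass-squared difference, and the Dirac phase $\delta_{CP}$ is left free. In this range
\be
\begin{split}
w_2-w_1&=\cos2\theta_{12}\,(s_{23}^2-c_{23}^2s_{13}^2)+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta_{CP}\\
&\geq0.356\times0.426-0.935\times0.159>0 .
\end{split}
\ee
With $w_3=c_{23}^2c_{13}^2$ and $\sum_kw_k=1$, we obtain
\be\label{w}
w_1<w_2,\quad 0.39\leq w_3\leq0.55,\quad w_1\leq0.305,\quad w_2\geq0.225,\quad w_1w_3\leq\tfrac18 .
\ee

\subsection{Inverted hierarchy and the lowest order relation}

The definition of $\al_k$ gives $\solm=m_1w_1/\al_1-m_2w_2/\al_2$. If $m_3=0$, then $\al_3=0$ and the triangle requires $\al_1=\pm\al_2$. The lower sign gives $1/\e=-(m_1w_1+m_2w_2)/(m_1+m_2)$. This means $\e<-1$, which is impossible. The upper sign gives $\al_1=\al_2=1/[\e(m_1+m_2)]$, and hence
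\be\label{ih}
m_1(1+\e w_1)=m_2(1+\e w_2),\qquad U_{\tau1}^2/U_{\tau2}^2<0 .
\ee
This is the exact prediction of the pattern $(m,m,0)$ for any $U_{e3}$ and any phases. Since $w_2>w_1$, it cannot hold for $\e>0$. The MSSM inverted hierarchy with a massless state is therefore excluded for every $\tan\beta$.

For general $m_3$, the ratio $\al_3/\al_{1,2}$ is of order $\e\,m\,m_3/\Delta_A$ on this branch, so eq.~(\ref{ih}) still holds at lowest order. With $\e\approx-2\delta_\tau$ it becomes
\be\label{lo}
\solm\approx4\delta_\tau m^2(w_2-w_1),
\ee
which is the formula of \cite{jm} with the CP phase included. For $\theta_{13}=0$ one has $w_2-w_1=\sin^2\theta_A\cos2\sola$, and the phase condition in eq.~(\ref{ih}) gives $|m_{ee}|\approx m\cos2\sola$. This reproduces eq.~(\ref{old}).

In the SM, the analogue of eq.~(\ref{order}) requires $m_2/m_1\leq(1+\delta_\tau)^2$, that is, $m_1\gtrsim0.7\eV$. This was found in \cite{jm} and is now excluded by the KATRIN limit of $0.45\eV$ \cite{lab}. We therefore take $\e>0$ from here on.

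\subsection{Vanishing $U_{e3}$ at the high scale}

Suppose that the unpaired state of $M_0$ has no electron component, as in \cite{j,jr,jrs}. The vector $\hat e=(1,0,0)^T$ then satisfies $M_0^\dagger M_0\hat e=m^2\hat e$. By eq.~(\ref{run}) this reads $M^*I^{-2}M\hat e=m^2\hat e$. Multiplying by $U^\dagger$, we find
\be\label{erow}
(m^2-m_k^2)\,U_{ek}^*=\e\,M_{e\tau}\,m_kU_{\tau k},\qquad k=1,2,3 .
\ee
Define $r_k=m_k|U_{\tau k}/U_{ek}|$ and $C=\e|M_{e\tau}|$. Then $|m^2-m_k^2|=Cr_k$, and $C>0$ because the $m_k$ are distinct.

The mass $m$ of the pair is also the middle mass of $M_0$. By eq.~(\ref{order}) it exceeds $m_2$ for NO and $m_1$ for IO. There are thus two cases.

If $m>m_2$, then $\solm=C(r_1-r_2)$ and
\be\label{sum}
\frac{\solm}{m_2^2-m_3^2}=\frac{r_1-r_2}{\pm r_3-r_2},
\ee
where the sign is that of $m-m_3$. A positive $\solm$ needs $r_1>r_2$, or
\be\label{dark}
\tan\sola>\frac{m_2}{m_1}\left|\frac{U_{\tau2}}{U_{\tau1}}\right| .
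\ee
This is the exact form of the dark side result. Since $w_2>w_1$, it demands $\tan^2\sola>1$, whereas $\tan^2\sola<0.48$.

The other case is IO with $m_1<m<m_2$. Here $\solm=C(r_1+r_2)$ and $m_1^2-m_3^2<Cr_3$. Hence
\be
\frac{m_1^2-m_3^2}{\solm}<\frac{r_3}{r_2}<\left|\frac{U_{\tau3}U_{e2}}{U_{e3}U_{\tau2}}\right|
\leq\sqrt{\frac{0.55\times0.322}{0.020\times0.225}}<6.3 ,
\ee
whereas the left side exceeds 30.

{\it A degenerate pair with vanishing $U_{e3}$ at $M_X$ is therefore incompatible with eq.~(\ref{box}) for every $\delta_\tau<0$, every mass scale and all phases.} No condition on $m_{ee}$ is needed. The result covers both textures of \cite{jr}, and bi-maximal mixing with a degenerate pair.

The published numbers of \cite{sd} provide a check. The first column of their Table 1 has $m_k=(0.068350,\,0.068894,\,0.059309)\eV$ and $(s_{12},s_{23},s_{13})=(0.5853,\,0.5493,\,-0.2860)$. These give $r_k=(0.04533,\,0.03753,\,0.16605)\eV$, so the right side of eq.~(\ref{sum}) is $0.0607$. Their mass-squared differences give $7.462\times10^{-5}/1.229\times10^{-3}=0.0607$ for the left side. This point reaches $\sola<\pi/4$ because it has $w_1=0.27$ and $w_2=0.09$, which the data no longer allow.

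\subsection{The MSSM with arbitrary $U_{e3}$}\label{thr}

With the measured angles, eq.~(\ref{lo}) gives the wrong sign in the MSSM. The exact conditions nevertheless have solutions, and we now find all those with $m_1^0=m_2^0=m$.

Eq.~(\ref{order}) requires $m>m_2$. For NO we also need $m<m_3$, since otherwise $N_0=3$ and $N=0$ just below $m$, contrary to eq.~(\ref{count}). Conversely, a solution of eq.~(\ref{main}) in this range has $N_0(m)=N(m)$, so the pair is the solar one.

Put $y_k=m^2-m_k^2$. In this range
\be
a_2-a_1=\frac{m_2w_2-m_1w_1}{y_2}+\frac{m_1w_1\solm}{y_1y_2}>0 .
\ee
Both ratios $(a_2\mp a_1)/a_3$ decrease strictly with $m$, starting from infinity. For NO this is because $|y_3|$ decreases, and both ratios tend to zero as $m\to m_3$. For IO it is because $y_3/y_1$ and $y_3/y_2$ decrease, and the ratios tend to $(m_2w_2\mp m_1w_1)/(m_3w_3)$ as $m\to\infty$.

The triangle therefore exists on a single interval $m_-\leq m\leq m_+$. Each end is the unique root in the above range of
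\be\label{ends}
\frac{m_2w_2}{m_\mp^2-m_2^2}\mp\frac{m_1w_1}{m_\mp^2-m_1^2}=\frac{m_3w_3}{|m_\mp^2-m_3^2|},
\ee
which is at most quadratic in $m_\mp^2$. For IO the interval is empty if $m_-$ does not exist. If only $m_+$ fails to exist, we set $m_+=\infty$ and $G(m_+)=0$.

The function $G$ decreases strictly on this interval. {\it Majorana phases which make the solar pair degenerate at $M_X$ therefore exist if and only if}
\be\label{window}
G(m_+)\leq1/\e\leq G(m_-).
\ee
The mass $m$ is then unique, and the phases follow from eq.~(\ref{phase}).

For NO the left inequality is automatic, because $G(m_+)=m_1a_1+m_2a_2-m_3(a_1+a_2)<0$. The solar scale can then be generated precisely when $G(m_-)>0$ and $\e\geq1/G(m_-)$. For IO, the existence of $m_-$ requires
\be
m_3w_3>m_2w_2-m_1w_1
\ee
whatever the value of $\tan\beta$. The IO best fit of \cite{nufit} has $w_2-w_1=0.254$ and $w_3=0.437$, which gives $m_3>0.035\eV$.

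\subsection{Lower bound on the neutrino mass}\label{bound}

We now obtain a bound which is valid throughout eq.~(\ref{box}) and includes all three charged lepton Yukawa couplings. We assume $0<\e\leq1/4$. This covers $|\delta_\tau|\leq0.1$, and by eq.~(\ref{eps}) it allows a root mean square $y_\tau$ up to $0.73$ for $\ln(M_X/M_Z)=33$. For comparison, $y_\tau\approx0.5$ at the weak scale when $\tan\beta=50$.

With all couplings kept, eq.~(\ref{run}) holds with $M_0=JM'J$. Here $M'$ is the true high scale matrix, $J={\rm diag}(1,1+\delta_\mu,1)$, and $\delta_{\mu,\tau}$ are measured relative to the electron entry. By the argument leading to eq.~(\ref{order}), $J$ changes the logarithm of any mass ratio by at most $2|\ln(1+\delta_\mu)|$. This is about $(m_\mu/m_\tau)^2\ln(1+\e)<8\times10^{-4}$. It is therefore enough to prove the following.

{\it If two masses of $M_0$ have a ratio between $1$ and $e^{0.001}$, and $0<\e\leq1/4$, then}
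\be\label{mass}
\begin{array}{lll}
m_1>0.045\eV, & \sum_km_k>0.157\eV & ({\rm NO}),\\[2pt]
m_3>0.025\eV, & \sum_km_k>0.135\eV & ({\rm IO}).
\end{array}
\ee

Suppose instead that the lightest mass is at most $0.045\eV$ (NO) or $0.025\eV$ (IO). Then $m_3/m_2>1.46$ or $m_1/m_3>2.19$ respectively. By eq.~(\ref{order}), the close pair must be $m_1^0,m_2^0$, so in particular $m_1>0$. For NO we also have $m_2^0<m_3$. Let $n=1$ for NO and $n=0$ for IO, and define $h_\pm(m)=m_3\al_3\pm m\,a_3$. We use the identities
\be
(m_k+m)\al_k=\frac{m_kw_k}{m-m_k},\qquad (m_k-m)\al_k=-\frac{m_kw_k}{m+m_k}.
\ee

Take $m$ just above $m_2^0$. Then $N_0\leq n=N$, so eq.~(\ref{count}) gives $G+m|S|\leq1/\e$. Since $|S|\geq\al_2-\al_1-a_3$,
\be\label{b2}
\frac{m_2w_2}{m-m_2}-\frac{m_1w_1}{m+m_1}+h_-(m)\leq\frac1\e .
\ee

Next, if $m_1^0>m_1$, take $m$ just below $m_1^0$, so that $N_0\geq n+2$. If $m>m_2$, then $N=n$ and $G-m|S|>1/\e$, where $-|S|\leq\al_1-\al_2+a_3$. If $m<m_2$, then $N=n+1$ and $G+m|S|>1/\e$, where now $|S|\leq\al_1-\al_2+a_3$. In both cases
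\be\label{b1}
\frac{m_1w_1}{m-m_1}-\frac{m_2w_2}{m+m_2}+h_+(m)>\frac1\e .
\ee

Define
\be
K=\frac1\e+\frac{m_2w_2}{m_1^0+m_2}-h_+(m_1^0),\qquad \Phi=h_+(m_1^0)-h_-(m_2^0)\geq0 .
\ee
We check below that $K>0$. Because $w_1<w_2$, we have $m_1w_1/(m_2^0+m_1)\leq m_2w_2/(m_1^0+m_2)$. Letting $m$ tend to $m_1^0$ in eq.~(\ref{b1}) and to $m_2^0$ in eq.~(\ref{b2}) then gives
\be\label{ratios}
\frac{m_1^0}{m_1}\leq1+\frac{w_1}{K},\qquad \frac{m_2^0}{m_2}\geq1+\frac{w_1}{K+\Phi}.
\ee
The first inequality holds trivially if $m_1^0=m_1$. Together they imply
\be\label{gap}
\ln\frac{m_2^0}{m_1^0}\geq\ln\frac{m_2}{m_1}-\frac{w_1\Phi}{K(K+\Phi)} .
\ee
The last term increases with $\Phi$ and decreases with $K$. We estimate it with eq.~(\ref{w}).

For NO, $h_+=-m_3w_3/(m_3+m)$ and $h_-=-m_3w_3/(m_3-m)$. Thus $K\geq4$, and eq.~(\ref{ratios}) gives $m_1^0\leq1.0763\,m_1$. Inserting this in $K$ gives $K\geq4+(w_2+w_3)/2.077>4.33$. The assumed closeness of the pair gives $m_2^0<1.078\,m_1$. Since $m_1/m_3<0.672$, we have $\rho\equiv m_2^0/m_3<0.725$, and so $\Phi\leq2\rho w_3/(1-\rho^2)<3.06\,w_3$. The last term of eq.~(\ref{gap}) is therefore at most
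\be
\frac{3.06/8}{4.33\,(4.33+3.06\times0.39)}<0.0161 ,
\ee
while $\ln(m_2/m_1)\geq\frac12\ln(1+0.72/20.25)>0.0174$.

For IO, $h_+=m_3w_3/(m-m_3)$ and $h_-=-m_3w_3/(m+m_3)$. Now $\rho\equiv m_3/m_1<0.456$. This gives $h_+(m_1^0)<0.462$ and $\Phi\leq2\rho w_3/(1-\rho^2)<1.16\,w_3$. By eq.~(\ref{order}), the second term of $K$ is at least $w_2/2.25\geq0.1$. Hence $K>3.63$ and $K+\Phi\geq4.1$. The last term of eq.~(\ref{gap}) is at most
\be
\frac{1.16/8}{3.63\times4.1}<0.0098 ,
\ee
while $\ln(m_2/m_1)\geq\solm/2m_2^2>0.0112$.

In both cases $\ln(m_2^0/m_1^0)>0.001$, which is a contradiction. This proves the bounds on the lightest mass, and those on the sum follow from eq.~(\ref{box}).

These bounds can be compared with the 95\% limits from DESI and the microwave background \cite{desi}. They exceed the limit $\sum_k m_k<0.064\eV$ in $\Lambda$CDM. They also exceed the limit $0.128\eV$ found with evolving dark energy when supernovae are included. They do not reach the limit $0.166\eV$ found in that case without supernovae.

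\section{A viable texture}\label{tex}

Eq.~(\ref{main}) also lets us construct high scale matrices directly from the data. Take NO with $m_1=0.1\eV$ and
\be
\begin{gathered}
s_{12}^2=0.304,\qquad s_{23}^2=0.48,\qquad s_{13}^2=0.0224,\qquad \delta_{CP}=\pi,\\
\solm=7.45\times10^{-5}\eV^2,\qquad \Delta_A=2.514\times10^{-3}\eV^2 .
\end{gathered}
\ee
Each oscillation parameter is within $1\sigma$ of the fit in \cite{nufit}. The $\tau$ row has $w_k=(0.22282,\,0.26883,\,0.50835)$.

In units of $0.01\eV$, eq.~(\ref{ends}) gives $m_-^2=104.023$. At this point $\al_k=(0.5538,\,0.8231,\,-0.2693)$ and $G(m_-)=10.79$. The threshold is therefore
\be
\e=0.0927,\qquad \delta_\tau=-0.0434 ,
\ee
which corresponds to $\tan\beta\approx45$ in the leading logarithmic approximation.

At the threshold the triangle is flat, with $-\al_1+\al_2+\al_3=0$. This is realized by a real mixing matrix and signed masses $(-m_1,m_2,m_3)$. Inverting eq.~(\ref{run}), we get
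\be\label{texture}
M_0=0.01\eV\times\begin{pmatrix}
-3.571&5.024&-8.284\\
5.024&8.637&3.663\\
-8.284&3.663&6.728
\end{pmatrix}.
\ee
Its eigenvalues are $(-0.1020,\,0.1020,\,0.1179)\eV$. It is thus a CP conserving matrix of the type $(m,-m,m')$ studied in \cite{jr,jm}. Its high scale mixing has $|U_{e3}|=0.27$, which is non-zero as required.

The lowest order formula (\ref{lo}), evaluated with the low energy angles, gives $\solm\approx-8\times10^{-5}\eV^2$ for this matrix. The exact result has the opposite sign. By eq.~(\ref{window}), the same masses and angles are obtained for every larger $\e$ with suitable Majorana phases, and for no smaller positive $\e$.

The texture predicts $|m_{ee}|=0.036\eV$. This lies within the band of KamLAND-Zen upper limits, $0.028$--$0.122\eV$, whose width reflects the nuclear matrix elements \cite{lab}. It also has $\sum_km_k=0.31\eV$, so it is viable only if the cosmological limits are relaxed.

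\section{Conclusions}

We have replaced the lowest order relation (\ref{old}) by the exact conditions (\ref{main}). They are necessary and sufficient for a degenerate pair at a high scale when the $\tau$ Yukawa coupling drives the running. They involve only the masses and the $\tau$ row of the mixing matrix, and they determine both Majorana phases.

Three results follow in the MSSM. ($i$) Vanishing $U_{e3}$ at the high scale is excluded at all orders in $\delta_\tau$, and so is the inverted hierarchy with a massless state. ($ii$) For general $U_{e3}$, the solar scale can be generated precisely in the interval (\ref{window}), and eq.~(\ref{texture}) realizes its end point. These two statements neglect the electron and muon Yukawa couplings. ($iii$) With those couplings included and $|\delta_\tau|\leq0.1$, the neutrino masses must sum to more than $0.135\eV$ for either ordering.

If the cosmological limits below this value hold, SM or MSSM running in this range cannot produce the solar scale from a degenerate pair, whatever the texture. The splitting would then need another source, such as threshold corrections or explicit breaking of the flavour symmetry.

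\begin{thebibliography}{99}
\bibitem{nufit} I.~Esteban {\it et al.}, NuFit 7.0, arXiv:2612.27390.
\bibitem{jp} A.~S.~Joshipura and K.~M.~Patel, arXiv:1405.6106.
\bibitem{j} A.~S.~Joshipura, Phys. Lett. B {\bf 543} (2002) 276 [hep-ph/0205038].
\bibitem{jr} A.~S.~Joshipura and S.~D.~Rindani, Phys. Rev. D {\bf 67} (2003) 073009 [hep-ph/0211404].
\bibitem{jrs} A.~S.~Joshipura, S.~D.~Rindani and N.~N.~Singh, Nucl. Phys. B {\bf 660} (2003) 362 [hep-ph/0211378].
\bibitem{jm} A.~S.~Joshipura and S.~Mohanty, Phys. Rev. D {\bf 67} (2003) 091302 [hep-ph/0302181].
\bibitem{sd} N.~N.~Singh and M.~K.~Das, hep-ph/0407206.
\bibitem{brs} R.~Barbieri, G.~G.~Ross and A.~Strumia, hep-ph/9906470.
\bibitem{fp} P.~H.~Chankowski, W.~Kr\'olikowski and S.~Pokorski, hep-ph/9910231; J.~A.~Casas, J.~R.~Espinosa, A.~Ibarra and I.~Navarro, hep-ph/9910420; M.-C.~Chen and K.~T.~Mahanthappa, hep-ph/0102215.
\bibitem{inv} S.~Chang and T.~K.~Kuo, hep-ph/0205147; D.~Zhang, arXiv:2007.12976.
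\bibitem{rg} J.~Ellis and S.~Lola, Phys. Lett. B {\bf 458} (1999) 310 [hep-ph/9904279]; P.~H.~Chankowski and S.~Pokorski, Int. J. Mod. Phys. A {\bf 17} (2002) 575 [hep-ph/0110249].
\bibitem{math} G.~H.~Golub, SIAM Rev. {\bf 15} (1973) 318. The counting argument is that of E.~V.~Haynsworth, Linear Algebra Appl. {\bf 1} (1968) 73.
\bibitem{lab} KATRIN Collaboration, arXiv:2406.13516; KamLAND-Zen Collaboration, arXiv:2406.11438.
\bibitem{desi} DESI Collaboration, arXiv:2503.14738 and arXiv:2607.27410.
\end{thebibliography}

\end{document}
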